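\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\pos}[1]{\left[#1\right]_{+}}

\title{A Randomized Lower Bound and a Uniform Upper Bound\\ for FIFO Buffer Management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for large buffers, every randomized online algorithm for preemptive FIFO buffer management has competitive ratio greater than $1.3037$ against an oblivious adversary.
To our knowledge, no lower bound above $5/4$ was known.
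In particular, the ratio $5/4$, which randomization achieves for two packet values, is impossible for arbitrary values, and four values already rule it out.
The hard inputs are prefixes of one sequence of bursts and streams.
On this sequence, the expected surplus of a competitive algorithm is bounded by the iterates of a contraction, whose fixed point is negative below an explicit threshold.
We complement the lower bound with a deterministic algorithm that is $11/7$-competitive for every buffer size.
The best published guarantee of this kind is $\sqrt3$.
The optimal ratios remain undetermined.
\end{abstract}

\section{Introduction}

In preemptive FIFO buffer management, packets with positive values arrive at a buffer that holds at most $B$ packets.
One packet is transmitted in each time step, and transmissions must respect the order of arrival.
An online algorithm may discard stored packets, and it tries to maximize the total value transmitted.
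Its difficulty is that cheap packets at the front delay valuable packets behind them.
Discarding the cheap packets is a mistake if the input ends, and keeping them is a mistake if a burst follows.

For deterministic algorithms, the greedy policy is $2$-competitive \citep{KLMPSS}.
Preemptive variants lowered the ratio to $1.983$ \citep{KMS}, to $7/4$ \citep{Bansal}, and to $\sqrt3$ \citep{EW}, which \citet{HL} still list as the record.
The lower bound for large buffers is $1.419$ \citep{KMS}, improving the bound $\sqrt2$ of \citet{AMZ}.
With only two packet values, the optimal ratio for large buffers is about $1.282$ \citep{EW}.

Randomized algorithms are less well understood.
For two values, \citet{Andelman} gave a $5/4$-competitive algorithm and a lower bound of $1.197$.
For arbitrary values, we know of no published lower bound above $5/4$; see also the survey of \citet{Goldwasser}.
These results leave open whether a randomized algorithm can achieve $5/4$ with no restriction on the values.

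\paragraph{Our results.}
Our main result answers this question negatively.
For $0<t<1$, let
\begin{equation}\label{eq:J}
J(t)=\frac1t\int_0^t\frac{t-s}{1-s}\,ds=1+\frac{(1-t)\ln(1-t)}{t}\in(0,1),
\end{equation}
and set
\begin{equation}\label{eq:cstar}
c_*=1+\sup_{0<t<1}\frac{1}{1/t+J(t)+2\sqrt{J(t)}}.
\end{equation}

\begin{theorem}\label{thm:lower}
We have $c_*>1.3037$.
For every $c<c_*$ and all sufficiently large $B$, no randomized online algorithm for a FIFO buffer of size $B$ is $c$-competitive against an oblivious adversary.
\end{theorem}

The theorem holds even if the guarantee includes an additive constant that depends on $B$.
Our second result is an upper bound that needs no assumption on the buffer size.

\begin{theorem}\label{thm:upper}
For every $B\ge1$, there is a deterministic online algorithm with $\OPT(I)\le\frac{11}{7}\ALG(I)$ on every input $I$.
\end{theorem}

Thus the optimal randomized ratio, taken in the worst case over $B$, lies between $1.3037$ and $11/7<1.572$.

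\paragraph{Proof idea.}
A round of the lower bound starts with a burst of $B$ packets and continues for about $tB$ steps with a stream of packets that are $\alpha$ times more valuable.
The input may end after any step.
This limits the probability with which the algorithm can have abandoned the burst by that step.
In the remaining executions it falls behind the stream, and the next burst turns this delay into a loss.

We measure how far the algorithm is ahead of its guarantee at the $k$th burst by a normalized expected surplus $\sigma_k\ge0$, and prove
\[
\sigma_{k+1}\le T(\sigma_k)+\frac2B
\]
for an explicit increasing affine contraction $T$.
When $c<c_*$, suitable $\alpha$ and $t$ make the fixed point of $T$ negative, so the surplus runs out after finitely many rounds.

The algorithm of Theorem~\ref{thm:upper} tracks a surplus as well.
It discards its cheapest packet whenever it can do so and still meet the target ratio on the input seen so far.
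The ratio then holds by construction, and the task is to show that the remaining packets fit in the buffer.
For this we assign each packet a weight that depends on its position in the queue.

\paragraph{Relation to the previous bounds.}
Rounds of streams and bursts with growing values come from the deterministic lower bounds of \citet{AMZ} and \citet{KMS}.
Those adversaries react to the moment at which the algorithm abandons a burst, which an oblivious adversary cannot see.
Our rounds have a fixed length, and we constrain the distribution of that moment.
A single round gives the constant $1.197$ of \citet{Andelman}.
As in the vertex cover lower bound of \citet{Lu}, we derive the recurrence from finite continuations, obtain the threshold from its fixed point, and use a strict violation to absorb the discretization error.

Paying for preemptions out of accumulated credit appears in the two-value account strategy of \citet{EW}.
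Doing only as much as the target ratio requires is the principle of the threat-based policies of \citet{EFKT}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model.
Section~\ref{sec:recurrence} derives the recurrence.
Section~\ref{sec:threshold} proves Theorem~\ref{thm:lower} and shows that the recurrence gives nothing beyond $c_*$.
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:discussion} lists the remaining gaps.

\section{Preliminaries}\label{sec:prelim}

Time proceeds in steps $0,1,2,\ldots$, and an input consists of finitely many packets.
Packet $p$ has value $v_p>0$.
Each step has two phases.
In the arrival phase, packets arrive one at a time.
The algorithm may discard any arriving or stored packets, and it must retain at most $B$ packets after each arrival.
In the transmission phase, a nonempty buffer sends its oldest packet, called the \emph{head}.

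Let $\ALG(I)$ be the total value transmitted on input $I$, and let $\OPT(I)$ be the offline maximum.
A randomized algorithm is \emph{$c$-competitive} against an oblivious adversary if there is a constant $a\ge0$ such that
\begin{equation}\label{eq:competitive}
\OPT(I)\le c\,\E[\ALG(I)]+a
\end{equation}
for every fixed input $I$.
Throughout, $c>1$ and $\rho=c-1$.

\subsection{A reference queue}

The upper bound uses a standard relaxation of the offline problem.
The \emph{reference queue} $Q$ ignores the FIFO constraint.
It inserts every arriving packet, evicts a cheapest packet whenever it holds $B+1$ packets, and sends a most valuable packet in every step in which it is nonempty.

\begin{lemma}[Reference queue]\label{lem:reference}
The total value sent by $Q$ on input $I$ is at least $\OPT(I)$.
\end{lemma}

\begin{proof}
Fix $v\ge0$ and count only packets of value greater than $v$.
Let $s$ and $q$ be the numbers of such packets sent and held by $Q$.
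Let $s^*$ and $q^*$ be the corresponding numbers for an optimal schedule.
We claim that $s\ge s^*$ and $s+q\ge s^*+q^*$ at all times.

The arrival of an uncounted packet does not change $q$.
At the arrival of a counted packet, either $q$ increases by one, or $q=B\ge q^*$ afterwards.
Both inequalities persist in either case.
A transmission changes neither $s+q$ nor $s^*+q^*$.
If $q>0$, then $s$ increases by one.
If $q=0$, then $s\ge s^*+q^*$ already.
This proves the claim, and integrating the final inequality $s\ge s^*$ over $v$ proves the lemma.
\end{proof}

\section{A Finite Multi-Round Recurrence}\label{sec:recurrence}

In this section, fix a randomized algorithm that satisfies \eqref{eq:competitive}.
Fix also $\alpha>c$ and $t\in(0,1)$, assume $B\ge1/t$, and put
\[
m=\lfloor tB\rfloor\in\{1,\ldots,B-1\},\qquad v_k=\alpha^k\max\{1,a\}.
\]

\subsection{The hard sequence}

Round $k\ge0$ consists of steps $km,\ldots,km+m-1$.
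In step $km$, a burst of $B$ packets of value $v_k$ arrives.
In each other step of the round, one packet of value $v_{k+1}$ arrives.
For $0\le j<m$, let $I_{k,j}$ be the finite input obtained by stopping this sequence after step $km+j$.
Define
\[
Y_k=\sum_{i<k}\bigl(v_i+(m-1)v_{i+1}\bigr).
\]
Then
\begin{equation}\label{eq:opt}
\OPT(I_{k,j})\ge Y_k+Bv_k+j\alpha v_k .
\end{equation}
Indeed, before step $km$ an offline schedule can keep one arriving packet per step and send it at once, which earns $Y_k$.
It can then accept the whole burst and all $j$ later packets, because each of the latter arrives after a transmission has freed a slot.

Let $X_k$ be the random value that the algorithm transmits before step $km$.
Since the algorithm is online, its behavior up to a given step has the same distribution on all prefixes that include that step.
Define the \emph{surplus}
\begin{equation}\label{eq:surplus}
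\sigma_k=\frac{c\,(\E[X_k]+Bv_k)+a-(Y_k+Bv_k)}{Bv_k}
=\rho+\frac{c\,\E[X_k]+a-Y_k}{Bv_k}.
\end{equation}
This is a deterministic number, and $\sigma_0\le\rho+1/B$.

\subsection{A budget for abandoning a burst}

Fix a round $k$.
Call a packet \emph{old} if it is in the buffer at the end of the arrival phase of step $km$.
There are at most $B$ old packets, each of value at most $v_k$.
Let $\tau$ be the least $j\in\{0,\ldots,m-1\}$ such that no old packet is sent in step $km+j$, and let $\tau=m$ if there is no such $j$.
Write $p_i=\Pr[\tau=i]$.

\begin{lemma}[Stopping budget]\label{lem:budget}
For $0\le j<m$,
\begin{equation}\label{eq:budget}
c\sum_{i=0}^{j}(B-i)\,p_i\le B\sigma_k+\rho\alpha j .
\end{equation}
In particular, $\sigma_k\ge0$.
\end{lemma}

\begin{proof}
Run the algorithm on $I_{k,j}$.
Old packets precede all other packets in the buffer.
Hence, if $\tau\le j$, no old packet is present in the transmission phase of step $km+\tau$, and exactly $\tau$ old packets are ever sent.
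Otherwise at most $B$ old packets are sent.
Therefore
\[
\E[\ALG(I_{k,j})]\le\E[X_k]+\Bigl(B-\sum_{i=0}^{j}(B-i)p_i\Bigr)v_k+j\alpha v_k .
\]
Substitute this and \eqref{eq:opt} into \eqref{eq:competitive}, and divide by $v_k$ to obtain \eqref{eq:budget}.
The case $j=0$ gives $\sigma_k\ge0$.
\end{proof}

\subsection{The surplus recursion}

Define
\begin{align}
\Delta&=\rho(\alpha-1)-(\alpha-c)t+\rho\alpha(\alpha-1)\,tJ(t),\label{eq:Delta}\\
T(\sigma)&=\frac{\bigl(1+(\alpha-1)t\bigr)\sigma+\Delta}{\alpha}.\label{eq:T}
\end{align}

\begin{lemma}[One round]\label{lem:round}
For every $k\ge0$, we have $\sigma_{k+1}\le T(\sigma_k)+2/B$.
\end{lemma}

\begin{proof}
The first $\tau$ steps of round $k$ earn at most $v_k$ each, and the other steps earn at most $\alpha v_k$ each.
Thus
\[
X_{k+1}-X_k\le\bigl(m+(\alpha-1)(m-\tau)\bigr)v_k,\qquad
Y_{k+1}-Y_k=\bigl(1+\alpha(m-1)\bigr)v_k .
\]
By \eqref{eq:surplus},
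\begin{equation}\label{eq:step}
\alpha B\sigma_{k+1}\le B\sigma_k+\rho(\alpha-1)B-(\alpha-c)m+\alpha-1+(\alpha-1)\,c\,\E[m-\tau].
\end{equation}

To bound the last term, put $\lambda_j=(m-j)/(B-j)$ for $0\le j\le m$.
Since $m<B$, this sequence decreases to $\lambda_m=0$.
Multiply \eqref{eq:budget} by $\lambda_j-\lambda_{j+1}\ge0$ and sum over $0\le j<m$.
The result is
\[
c\,\E[m-\tau]=c\sum_{i=0}^{m-1}\lambda_i(B-i)p_i
\le B\sigma_k\lambda_0+\rho\alpha\sum_{j=1}^{m-1}\lambda_j .
\]
The function $f(s)=(t-s)/(1-s)$ is nonnegative and decreasing on $[0,t]$, and $\lambda_j\le f(j/B)$.
Hence $\lambda_0\le t$ and $\sum_{j=1}^{m-1}\lambda_j\le B\int_0^tf=BtJ(t)$.
As $\sigma_k\ge0$, we get
\[
c\,\E[m-\tau]\le Bt\bigl(\sigma_k+\rho\alpha J(t)\bigr).
\]
Finally, $m\ge tB-1$ and $\alpha>c$ give $-(\alpha-c)m+\alpha-1\le-(\alpha-c)tB+2\alpha$.
Insert these two estimates into \eqref{eq:step} and divide by $\alpha B$.
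\end{proof}

\subsection{The first rounds}

By Lemmas~\ref{lem:budget} and~\ref{lem:round}, if the $k$th iterate $T^k(\rho)$ is negative, then no algorithm is $c$-competitive for large $B$.
The inputs needed for this conclusion use only the values $v_0,\ldots,v_k$.

For $k=1$, the choice $\alpha=3.38$ and $t=0.66$ makes $T(\rho)$ negative when $c\le1.197$, in agreement with the two-value bound of \citet{Andelman}.
For $c=5/4$, the choice $\alpha=3$ and $t=3/5$ gives $T(\sigma)<(2.2\,\sigma-0.199)/3$.
Consequently
\[
T(1/4)<0.117,\qquad T^2(1/4)<0.02,\qquad T^3(1/4)<-0.05 .
\]
So four values in the proportions $1:3:9:27$ exclude the ratio $5/4$.

\section{The Fixed-Point Threshold}\label{sec:threshold}

The map $T$ has slope $q=(1+(\alpha-1)t)/\alpha\in(0,1)$.
Its unique fixed point is $\Delta/(\alpha(1-q))$, which has the sign of $\Delta$.

\subsection{The sign of the fixed point}

\begin{lemma}[Critical ratio]\label{lem:critical}
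If $1<c<c_*$, then $\Delta<0$ for some $t\in(0,1)$ and $\alpha>c$.
If $c\ge c_*$, then $\Delta\ge0$ for all $t\in(0,1)$ and $\alpha>1$.
\end{lemma}

\begin{proof}
Since $\alpha-c=(\alpha-1)-\rho$, we can rewrite \eqref{eq:Delta} as
\[
\Delta=(\alpha-1)\,t\left[\rho\left(\frac1t+J(t)+\frac1{\alpha-1}+(\alpha-1)J(t)\right)-1\right].
\]
The last two terms in the inner parentheses sum to at least $2\sqrt{J(t)}$, with equality at $\alpha=1+1/\sqrt{J(t)}$.
Both statements now follow from \eqref{eq:cstar}.
The minimizing $\alpha$ exceeds $c$ in the first case because $\alpha>2\ge c_*$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $1<c<c_*$.
Choose $\alpha$ and $t$ with $\Delta<0$ by Lemma~\ref{lem:critical}, and let $B>\max\{1/t,\,2\alpha/|\Delta|\}$.
The increasing contraction $\sigma\mapsto T(\sigma)+2/B$ has the fixed point
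\[
\bar\sigma=\frac{\Delta/\alpha+2/B}{1-q}<0 .
\]
If a $c$-competitive algorithm existed, Lemma~\ref{lem:round} would give
\[
\sigma_k\le\bar\sigma+q^k\left(\rho+\frac1B-\bar\sigma\right)
\]
for all $k$.
The right-hand side is negative for some finite $k$, contrary to Lemma~\ref{lem:budget}.
The argument applies \eqref{eq:competitive} only to finitely many inputs $I_{k,j}$, none of which depends on the random choices of the algorithm.

For the numerical bound, take $t=13/20$.
Then $J(t)=1-\frac7{13}\ln\frac{20}7<0.43473$ and $\sqrt{J(t)}<0.65935$.
The denominator in \eqref{eq:cstar} is therefore less than $3.292$, which gives $c_*>1.3037$.
\end{proof}

\subsection{The limit of the recurrence}

Lemma~\ref{lem:round} also applies when $\alpha$ and $t$ change from round to round, but this freedom does not help.

\begin{proposition}[Barrier]\label{prop:barrier}
Let $c\ge c_*$.
Every finite composition of maps of the form \eqref{eq:T}, with arbitrary parameters $\alpha>1$ and $t\in(0,1)$, sends $[0,\infty)$ into itself.
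\end{proposition}

\begin{proof}
Each such map is increasing, and $T(0)=\Delta/\alpha\ge0$ by Lemma~\ref{lem:critical}.
\end{proof}

\section{An Upper Bound for Every Buffer Size}\label{sec:upper}

\subsection{The algorithm}

Fix a target ratio $c>1$ and simulate the reference queue $Q$.
Let $A$ be the total value of the packets that the algorithm has sent or currently holds.
Let $O$ be the same quantity for $Q$, and put $S=cA-O$.
When a packet arrives, the algorithm does the following.
\begin{enumerate}
\item Append the packet to the buffer and update $Q$.
\item While the buffer is nonempty and its least value $b$ satisfies $S\ge cb$, discard a packet of value $b$.
\end{enumerate}
The first step is only bookkeeping, as the second may discard the new packet.

An arrival of value $u$ raises $A$ by $u$ and $O$ by at most $u$.
Transmissions change neither $A$ nor $O$.
Thus $S\ge0$ at all times, and Lemma~\ref{lem:reference} gives $\OPT(I)\le c\ALG(I)$.
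Moreover, outside the processing of an arrival,
\begin{equation}\label{eq:spent}
S<c\,v_p\qquad\text{for every packet $p$ in the buffer.}
\end{equation}
It remains to show that at most $B$ packets survive the second step.
Define
\[
\varepsilon=\frac\rho c,\qquad
\theta=\frac{\rho B}{cB+\rho}=\frac{\varepsilon}{1+\varepsilon/B}\in(0,1).
\]

\begin{proposition}[Feasibility]\label{prop:feasible}
The algorithm respects the capacity $B$ if $B=1$, or if $B\ge2$ and
\begin{equation}\label{eq:condition}
\theta^{\,1-1/B}+\varepsilon^{1/B}(1-\theta)^{1-1/B}\ge1 .
\end{equation}
\end{proposition}

\subsection{Position-dependent weights}

For $x\ge1$, let
\[
g_0(x)=x,\qquad g_k(x)=\bigl(1-\theta+\theta x^{1/k}\bigr)^k\quad(k\ge1).
\]

\begin{lemma}\label{lem:g}
Let $1\le y\le x$.
\begin{enumerate}
\item[(a)] $x=g_0(x)\ge g_1(x)\ge g_2(x)\ge\cdots\ge1$.
\item[(b)] $g_k(x)\le g_1(y)\,g_{k-1}(x/y)$ for every $k\ge1$.
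\item[(c)] If \eqref{eq:condition} holds, then $cx/g_k(x)\le c+\rho x$ for $1\le k\le B-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, the number $g_k(x)$ is the weighted power mean of $1$ and $x$ with exponent $1/k$.
This gives (a).
For $k=1$, part (b) says that $g_1(x)/x$ is nonincreasing, which is clear.
For $k\ge2$, it is H\"older's inequality
\[
\prod_{i=1}^k(1-\theta+\theta y_i)\ge\Bigl(1-\theta+\theta\,(y_1\cdots y_k)^{1/k}\Bigr)^k
\]
with $y_1=y$ and $y_2=\cdots=y_k=(x/y)^{1/(k-1)}$.
For (c), H\"older's inequality and \eqref{eq:condition} give
\[
(1+\varepsilon x)\Bigl(\theta x^{1/(B-1)}+1-\theta\Bigr)^{B-1}
\ge x\Bigl(\theta^{\,1-1/B}+\varepsilon^{1/B}(1-\theta)^{1-1/B}\Bigr)^B\ge x .
\]
This is the claim for $k=B-1$, and smaller $k$ follow from (a).
\end{proof}

Call a packet in the algorithm's buffer \emph{shared} if it is also in $Q$.
For a level $w>0$ and a buffered packet $p$ with $k$ packets ahead of it, define
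\begin{equation}\label{eq:weight}
W_p(w)=
\begin{cases}
c\,v_p, & v_p\le w,\\
w+\rho v_p, & v_p>w\text{ and $p$ is shared},\\
c\,v_p/g_k(v_p/w), & v_p>w\text{ and $p$ is not shared}.
\end{cases}
\end{equation}
By Lemma~\ref{lem:g}(a), we have $c\min\{v_p,w\}\le W_p(w)\le c\,v_p$.
For a shared packet, $W_p(w)=\min\{v_p,w\}+\rho v_p$ in both applicable cases.

The \emph{weight} $\omega_p(w)$ of $p$ is $W_p(w)$ if some packet of value at most $w$ is ahead of $p$, and is $c\min\{v_p,w\}$ otherwise.
Removing another packet from the buffer never increases $\omega_p(w)$, again by Lemma~\ref{lem:g}(a).
We compare the weights with the potential
\begin{equation}\label{eq:Phi}
\Phi(w)=S+\rho Bw+\sum_{p\in Q}\min\{v_p,w\}.
\end{equation}
The invariant to be maintained is
\begin{equation}\label{eq:invariant}
\Phi(w)\ge\sum_{p\text{ in the buffer}}\omega_p(w)\qquad\text{for all }w>0 .
\end{equation}

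\subsection{Maintaining the invariant}

\begin{lemma}[Arrivals]\label{lem:arrival}
Processing an arrival preserves \eqref{eq:invariant} and leaves at most $B$ packets in the buffer.
\end{lemma}

\begin{proof}
First add the new packet $p$ to the buffer and to $Q$.
Then $S$ grows by $\rho v_p$, so $\Phi(w)$ grows by $\rho v_p+\min\{v_p,w\}=W_p(w)\ge\omega_p(w)$.
No other weight changes.

Suppose that $Q$ now evicts a packet of value $u$.
Then $S$ grows by $u$, so $\Phi(w)$ grows by $\pos{u-w}$.
Only the weight of the evicted packet can change, and only if $u>w$.
If it changes, it goes from $w+\rho u$ to at most $cu$, an increase of at most $u-w$.

Next suppose that the algorithm discards a cheapest packet, of value $b$.
For $w\ge b$, the potential falls by $cb$, which is the weight of that packet, and no other weight increases.
For $0<w\le b$, let $n$ be the number of remaining packets and consider $\Phi(w)-cnw$.
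This function is concave.
It tends to $S\ge0$ as $w\to0$, and it is nonnegative at $w=b$ by the case just treated.
It is therefore nonnegative on $(0,b]$.
For $w<b$ every remaining weight equals $cw$, so \eqref{eq:invariant} holds there as well.

Finally, suppose that $n\ge B+1$ packets remain when the loop ends, and let $b$ be their least value.
By \eqref{eq:invariant}, \eqref{eq:spent} and $|Q|\le B$,
\[
c(B+1)b\le\Phi(b)\le S+\rho Bb+Bb<c(B+1)b,
\]
which is impossible.
\end{proof}

\begin{lemma}[Transmissions]\label{lem:send}
Assume the hypothesis of Proposition~\ref{prop:feasible}.
A transmission phase that starts with at most $B$ buffered packets preserves \eqref{eq:invariant}.
\end{lemma}

\begin{proof}
Let $\Phi'$ be the potential after the algorithm and $Q$ have transmitted.
If the buffer is empty, the invariant only requires $\Phi'\ge0$, which follows from $S\ge0$.
Otherwise let $h$ be the value of the head.

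\emph{Levels $w\le h$.}
For now, update only which packets are shared, and evaluate all remaining weights as if the head were still in place.
The potential falls by at most $w$, and the departure of the head releases weight $cw$.
At most one other weight changes, namely that of the packet sent by $Q$.
If it changes, this packet has some value $u>w$ and between $1$ and $B-1$ packets ahead of it.
By Lemma~\ref{lem:g}(c), its weight goes from $w+\rho u$ to at most $cw+\rho u$.
The increase is at most $\rho w$.
Since $w+\rho w=cw$, the inequality is preserved.
Taking the removal of the head into account can only lower the remaining weights.

At level $w=h$, every remaining packet had a packet of value at most $h$ ahead of it.
The same calculation therefore shows that
\begin{equation}\label{eq:at-h}
\Phi'(h)\ge\sum_{p\text{ remaining}}\widetilde W_p,
\end{equation}
where $\widetilde W_p$ is $W_p(h)$ computed with the new shared status and the old position of $p$.

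\emph{Levels $w>h$.}
Put $y=w/h$.
After the transmission $|Q|\le B-1$, and $S<ch$ by \eqref{eq:spent}.
Hence
\[
\Phi'(h)\le ch+\rho Bh+(B-1)h=(cB+\rho)h ,
\]
so $\rho B(w-h)\ge\theta(y-1)\Phi'(h)$.
Since $g_1(y)=1+\theta(y-1)$, it follows from \eqref{eq:Phi} that
\begin{equation}\label{eq:lift}
\Phi'(w)\ge g_1(y)\,\Phi'(h)+\sum_{p\in Q}\pos{\min\{v_p,w\}-h}.
\end{equation}
Substitute \eqref{eq:at-h} into \eqref{eq:lift}.
We check that the terms belonging to each remaining packet $p$ total at least its new value of $W_p(w)$.
Let $k\ge1$ be the old number of packets ahead of $p$.
\begin{itemize}
\item If $v_p\le h$, then $g_1(y)\widetilde W_p\ge c\,v_p$.
\item If $v_p>h$ and $p$ is shared, its two terms total at least
\[
(h+\rho v_p)+(\min\{v_p,w\}-h)=\min\{v_p,w\}+\rho v_p .
\]
\item If $h<v_p\le w$ and $p$ is not shared, then $g_k(v_p/h)\le g_1(v_p/h)\le g_1(y)$.
Hence $g_1(y)\widetilde W_p\ge c\,v_p$.
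\item If $v_p>w$ and $p$ is not shared, then Lemma~\ref{lem:g}(b) gives
\[
g_1(y)\widetilde W_p=\frac{c\,v_p\,g_1(y)}{g_k(v_p/h)}\ge\frac{c\,v_p}{g_{k-1}(v_p/w)} ,
\]
and $p$ now has $k-1$ packets ahead of it.
\end{itemize}
Since $W_p(w)\ge\omega_p(w)$, the invariant holds at level $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feasible}]
The invariant holds at the start, when $S=0$ and both queues are empty.
Lemmas~\ref{lem:arrival} and~\ref{lem:send} maintain the invariant and the capacity constraint by induction over the events.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $c=11/7$, so that $\varepsilon=4/11$.
It suffices to verify \eqref{eq:condition} for $B\ge2$.
Put
\[
s=\frac1B\le\frac12,\qquad \xi=\ln\frac1\theta,\qquad \zeta=\ln\frac{1-\theta}{\varepsilon}.
\]
Then $4/13\le\theta\le4/11$ and $\ln(7/4)\le\zeta<0.65$.
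The left-hand side of \eqref{eq:condition} equals $\theta e^{s\xi}+(1-\theta)e^{-s\zeta}$.
Use $e^x\ge1+x+x^2/2$ for $x\ge0$, and $e^{-x}\ge1-x+0.44x^2$ for $0\le x\le1/3$.
This bounds the left-hand side from below by
\begin{equation}\label{eq:taylor}
1+s\,G(\theta)+s^2\left(\tfrac12\theta\xi^2+0.44(1-\theta)\zeta^2\right),
\qquad G(\theta)=\theta\ln\frac1\theta-(1-\theta)\ln\frac{1-\theta}{\varepsilon}.
\end{equation}

Both $\theta\xi^2$ and $(1-\theta)\zeta^2$ are decreasing in $\theta$ on $[4/13,4/11]$.
Evaluating them at $4/11$ shows that the coefficient of $s^2$ exceeds $0.186+0.087>0.27$.
Furthermore,
\[
G(\varepsilon)=\frac4{11}\ln\frac{11}4-\frac7{11}\ln\frac74>0,
\qquad
G'(\theta)=\xi+\zeta\le\ln\frac{99}{16}<1.83
\]
on this interval.
Since $0\le\varepsilon-\theta\le\varepsilon^2s$, we obtain $G(\theta)\ge-1.83\,\varepsilon^2s>-0.25\,s$.
The expression in \eqref{eq:taylor} is therefore at least $1+0.02\,s^2$, which proves \eqref{eq:condition}.
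\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

Theorem~\ref{thm:lower} separates arbitrary values from two values for randomized algorithms.
With two values, the first burst gives the algorithm a surplus with which it can hedge against the second.
With growing values, each round passes on a smaller surplus than it received, and the threshold $c_*$ is determined by a round that starts with none.

Neither of our bounds is known to be tight.
The randomized ratio lies between $c_*$ and $11/7$, and we do not know whether any randomized algorithm beats the deterministic lower bound $1.419$ for arbitrary values.
Proposition~\ref{prop:barrier} concerns only rounds in which the burst and the stream each use a single value.
Bursts with several values, or streams that change value or pause, lead to other recurrences and may give a larger constant.
For two values, the gap between $1.197$ and $5/4$ is unaffected by our results.

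\end{document}
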